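# Miscorrections in product codes: exact density evolution and a decoder that attains the genie threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous threshold analyses of product, staircase and braided codes on the binary symmetric channel assume a genie that prevents the component decoders from miscorrecting. We remove this assumption in the high-rate regime. For arbitrary component codes, we give an efficient decoder whose block error probability vanishes at every noise level below the genie threshold. For BCH components, we prove that density evolution including miscorrections is asymptotically exact for these deterministic codes, despite their many short cycles. This covers both conventional iterative decoding and extrinsic message passing. We also prove that no local decoder built from bounded-distance decoding of BCH components exceeds the genie threshold.

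## 1. Introduction

### 1.1 Setting

A *generalized product code* is given by a simple graph $H$ on $n$ vertices, with one bit on each edge and a binary linear code $\mathcal C_v$ on the edges at each vertex $v$. We identify words with edge sets. We write $\oplus$ for their sum and $X_v$ for the edges of $X$ at $v$. Throughout, $\mathcal C_v$ has minimum distance at least $2t_v+1$, where $2\le t_v\le t_{\max}$ and $t_{\max}$ is fixed.

*Bounded-distance decoding* (BDD) of a word $Y$ returns the unique set $D_v(Y)$ of at most $t_v$ edges with $Y\oplus D_v(Y)\in\mathcal C_v$. If there is none, we put $D_v(Y)=\emptyset$. The result depends only on the syndrome, so we describe decoders by their action on error patterns. The channel puts each edge into the error set $E$ independently with probability $p=c/n$.

When $|Y|>t_v$, BDD may *miscorrect* and create new errors. For full-length BCH codes this happens with probability about $1/t_v!$, however long the code is. The *genie decoder* never miscorrects: in each round it removes the errors at every vertex $v$ that has at most $t_v$ of them.

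The *standard family* of Häger, Pfister, Graell i Amat and Brännström [1] has finitely many positions $i$, with $\gamma_in$ vertices at position $i$ and $\gamma_i>0$. Distinct vertices at positions $i,j$ are adjacent exactly when $\eta_{ij}=1$, where $\eta$ is a symmetric 0/1 matrix with no zero row. A fraction $\tau_t(i)$ of the vertices at position $i$ have $t_v=t$. This family includes product, half-product, staircase and block-wise braided codes.

Let $\Psi_{\ge t}(\lambda)=\mathbb P(\mathrm{Po}(\lambda)\ge t)$, and define

$$x_i^{(0)}=1,\qquad x_i^{(\ell)}=\sum_t\tau_t(i)\,\Psi_{\ge t}\Big(c\sum_j\eta_{ij}\gamma_jx_j^{(\ell-1)}\Big).\tag{1}$$

By [1, Theorem 3], the fraction of vertices at which the genie decoder fails in round $\ell$ converges in probability to

$$z^{(\ell)}=\sum_{i,t}\gamma_i\tau_t(i)\,\Psi_{\ge t+1}\Big(c\sum_j\eta_{ij}\gamma_jx_j^{(\ell-1)}\Big).$$

The *genie threshold* is $c^*=\sup\{c:x^{(\ell)}\to0\}$.

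### 1.2 Previous results

The analyses of deterministic codes in [1–4] apply to erasures, or to errors with a genie. Jian, Pfister and Narayanan [5] obtained density evolution with miscorrections for an extrinsic decoder on random ensembles, whose Tanner graphs are locally trees. The analysis of miscorrections in [6] also concerns an ensemble.

Section VI-D of [1] says that the approach of [5] "appears to be limited to code ensembles", and that "it is not obvious how to rigorously incorporate miscorrections" for deterministic codes. Later work uses ensemble or independence-based recursions as a substitute [8, 9].

On the algorithmic side, decoding to radius $t-1$ makes miscorrections rare [4], but doing so throughout lowers the threshold. Anchor decoding [7] comes close to the genie in simulations. I know of no earlier proof that a decoder without a genie reaches $c^*$.

### 1.3 New results

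**Theorem 1 (the genie threshold is achievable).** Consider the standard family with arbitrary component codes and bit assignments, and let $c<c^*$. There is a deterministic decoder that recovers the transmitted codeword with probability at least $1-n^{-1+o(1)}$. Given the syndromes, it uses $n^{1+o(1)}$ operations in expectation and $n^{2+o(1)}$ in the worst case.

A BDD call or a one-bit syndrome update counts as one operation. Note that the block length is $\Theta(n^2)$.

The remaining results concern *BCH components*. For each $v$, the edges at $v$ are identified, in any way, with a subset $P_v$ of a field $\mathbb F_q$, where $q=q_v\le\kappa n$ is a power of two and $\kappa$ is fixed. With $h(z)=(z,z^3,\dots,z^{2t_v-1})$, the codewords are the sets $Z\subseteq P_v$ satisfying $\sum_{z\in Z}h(z)=0$. In the *plain* case we require $0\notin P_v$. In the *even* case we require instead that $|Z|$ be even. This covers primitive, extended, even-weight and shortened BCH codes.

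A *local decoder* runs for a fixed number $\ell$ of rounds and has a fixed budget $b$. An edge is *marked* once a message has crossed it.

- In each round, $v$ may send arbitrary messages along its marked edges and along at most $b$ other edges. Each of those other edges must lie in $D_v(E_v\oplus Q)$ for some set $Q$ of marked edges at $v$.
- What $v$ sends is a function of $v$, the round, and its *history* $\omega_v$. The history consists of $E_v$ and the messages that $v$ has sent and received.
- Only marked bits may be changed in the output.

Conventional iterative BDD, with any fixed schedule of parallel rounds, is local: its messages are the bit flips. The extrinsic decoder and the genie decoder are also local.

The *computation tree* at $v$ is the universal cover of $H$ rooted at $v$, with the inherited codes and independent noise on every edge. Let $\tilde\omega_v$ be the history of its root.

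**Theorem 2 (density evolution is exact).** Fix $c,\ell,b,\kappa,t_{\max}$. Uniformly over all graphs $H$ with BCH components, all local decoders, and all functions $f_v$ with values in $[0,1]$,

$$\mathbb E\,\Big|\frac1n\sum_vf_v(\omega_v)-\frac1n\sum_v\mathbb Ef_v(\tilde\omega_v)\Big|\longrightarrow0.$$

The same holds if $f_v\ge 0$ is bounded only by the number of erroneous or marked edges at $v$.

For conventional decoding this yields the recursion (4) in Section 4.

The *extrinsic decoder* of [5] sends an estimate along every edge $e$. To compute it, a vertex takes the estimates it last received (initially the channel word), restores the channel value at $e$, runs BDD, and reads off position $e$. For this decoder the recursion has a closed form.

**Theorem 3 (explicit recursion).** Consider the standard family with BCH components, all plain or all even. Suppose that each $P_v\setminus\{0\}$ consists of consecutive powers of a primitive element, and that $|P_v|/q_v\to\rho_i$ at position $i$. Put $\delta_i=\sum_j\eta_{ij}\gamma_j$. Let $\Phi_t=\Psi_{\ge t+1}$ in the plain case, and let $\Phi_t(\lambda)=\mathbb P(\mathrm{Po}(\lambda)\in\{t+2,t+4,\dots\})$ in the even case. Define $\xi_i^{(0)}=c$, $\lambda_i^{(\ell)}=\sum_j\eta_{ij}\gamma_j\xi_j^{(\ell)}$ and

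$$\xi_i^{(\ell+1)}=\sum_t\tau_t(i)\Big[c\,\Psi_{\ge t}(\lambda_i^{(\ell)})+\frac{\rho_i^t}{(t-1)!\,\delta_i}\,\Phi_t(\lambda_i^{(\ell)})\Big].\tag{2}$$

Then the number of wrong estimates sent from position $i$ to position $j$ in round $\ell$, divided by $n$, converges in probability to $\eta_{ij}\gamma_i\gamma_j\xi_i^{(\ell)}$.

Deleting the second term of (2) gives (1), with $\xi=cx$.

**Theorem 4 (the genie threshold is optimal for local decoders).** Consider the standard family with BCH components.

1. If $c<c^*$, then for every $\varepsilon>0$ some local decoder that uses only syndromes leaves at most $\varepsilon n$ errors in expectation, for large $n$.
2. If $c>c^*$, there is $\alpha>0$ such that every local decoder leaves at least $\alpha n$ errors with probability tending to one.

For example, take half-product codes with $t=2$ and $\rho=1$. Numerically, the threshold of (2) is about $2.82$ in the plain case and $3.19$ in the even case. Theorem 1 achieves $c^*\approx3.35$ in both cases.

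All these results are asymptotic, and the constants are large. Theorems 2–4 concern a fixed number of rounds. In particular, Theorem 4 does not bound maximum-likelihood decoding. Below, $C$ denotes a constant that may change from line to line, and $n$ is large.

## 2. Proof of Theorem 1

The decoder treats BDD outputs as hypotheses and changes bits only after verifying them. Verification and list messages were used for LDPC ensembles over large alphabets in [10, 11]. In our setting the false hypotheses are determined by the component codes and cannot be treated as random. Lemma 1 controls them using only the minimum distance.

### 2.1 The decoder

Put $\Delta=\lceil3\ln n/\ln\ln n\rceil$ and $K=3\Delta$, so that $C^K=n^{o(1)}$. Let $\mathcal G$ be the event that $E$ has maximum degree at most $\Delta$. It fails with probability at most $nc^\Delta/\Delta!\le1/n$.

Let $R$ be the current error set. A *trial* for $R$ is a rooted tree $T\subseteq H$ with between $1$ and $K$ vertices and the following property. Each non-root vertex $w$ has a set $Y_w$ of at most $t_w-1$ incident edges, disjoint from $T_w$, such that

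$$Z_w:=R_w\oplus T_w\oplus Y_w\in\mathcal C_w.$$

A trial with root $u$ is a *certificate* if also $Z_u:=R_u\oplus T_u\in\mathcal C_u$. Both properties can be tested from the syndromes. A certificate is *sound* if $T_u=R_u$.

A *pass* finds all certificates and flips the union of their root edge sets $T_u$. The decoder makes $\lceil\ln^2n\rceil$ passes. As long as all certificates are sound, it only removes errors, so $R\subseteq E$.

### 2.2 Unsound certificates are rare

**Lemma 1.** Let $X$ count the rooted trees that are trials for some $R\subseteq E$. Let $X'$ count those that are unsound certificates for some $R\subseteq E$. For any size bound $K\le3\Delta$,

$$\mathbb E[X\mathbf 1_{\mathcal G}]\le C^Kn,\qquad\mathbb E[X'\mathbf 1_{\mathcal G}]\le C^K/n.$$

*Proof.* Given a trial, put $F=T\setminus R$. Let $W$ be the set of non-root vertices with $Z_w\ne\emptyset$. When counting unsound certificates, also put the root $u$ in $W$, with $Y_u=\emptyset$. Let $B_w=Z_w\setminus Y_w$ for $w\in W$, and $B_w=\emptyset$ otherwise. Three facts follow from the definitions.

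- If $w\in W$, then $|B_w|\ge t_w+2\ge4$, and $e\in D_w(B_w\setminus e)$ for every $e\in B_w$. If $u\in W$, then $e,e'\in D_u(B_u\setminus\{e,e'\})$ for all $e,e'\in B_u$.
- The endpoint farther from the root of each edge of $F$ lies in $W$. Hence $|F|\le|W\setminus\{u\}|$.
- The graph $\Gamma=T\cup\bigcup_wB_w$ is connected, and $\Gamma\setminus F\subseteq E$. On $\mathcal G$ it has at most $M=K(1+\Delta)$ vertices.

It suffices to sum $p^{|\Gamma|-|F|}$ over all records $(T,F,W,(B_w))$ with these combinatorial properties.

Explore a record starting at the root. Process the vertices of $T$ in order of discovery, breaking ties by a fixed order on $V(H)$. Processing $w$ discovers the $k_w$ previously undiscovered endpoints of $T_w\cup B_w$. The discovering edges form a spanning tree of $\Gamma$. There remain $\beta=|\Gamma|-|V(\Gamma)|+1$ *extra* edges.

Call $w\in W$ *barren* if it discovers nothing through $B_w$. Then all but at most one of the edges of $B_w$ are extra, so $w$ meets at least three extra edges. Thus at most $2\beta/3$ vertices are barren.

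The *shape* of a record consists of the ordered spanning tree, the extra edges, and all memberships in $T,F,W,B_w$, without vertex names. For given $(k_w)$ and $\beta$, there are at most $C^{1+\sum k_w}(CM^2)^\beta$ shapes.

Now count the records of a given shape, in exploration order. The root has at most $n$ possible names, and the set discovered by $w$ has at most $n^{k_w}/k_w!$ values. If $w\in W$ is not barren, the first fact determines one discovered vertex from the others, up to $t_w$ choices. The bound then improves to $t_wn^{k_w-1}/(k_w-1)!$. If $u\in W$, the bound at the root improves to $t_u^2n^{k_u-2}/(k_u-2)!$.

Including the factor $p^{|\Gamma|-|F|}$, the exponent of $n$ is therefore at most

$$|V(\Gamma)|-|\Gamma|+|F|-\big(|W\setminus\{u\}|-\tfrac23\beta\big)-2\cdot\mathbf 1_{u\in W}\le1-\tfrac13\beta-2\cdot\mathbf 1_{u\in W}.$$

Summing over shapes gives at most

$$n^{1-2\cdot\mathbf 1_{u\in W}}\sum_{j\le K}\Big(\sum_{k\ge0}\frac{C^{k+1}}{k!}\Big)^j\sum_{\beta\ge0}\big(CM^2n^{-1/3}\big)^\beta.$$

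This proves both bounds. ∎

### 2.3 The decoder finishes

**Small sets are sparse.** Put $m=k+\lfloor k/16\rfloor+1$. The probability that some $k$ vertices span at least $m$ edges of $E$ is at most

$$(en/k)^k\,(ek^2p/2m)^m\le C^k(k/n)^{\lfloor k/16\rfloor+1}.$$

For a small enough $\varepsilon>0$, the sum over $k\le\varepsilon n$ is $O(1/n)$. So with probability $1-O(1/n)$, every set of $k\le\varepsilon n$ vertices spans at most $17k/16$ edges.

**The first pass.** In a rooted tree, declare that no vertex is *0-resolved*. Call $w$ *$j$-resolved* if at most $t_w-1$ of its children fail to be $(j-1)$-resolved. Call $u$ *good* if its depth-$(\ell+1)$ neighbourhood in $E$ is a tree with at most $K_0$ vertices, and all children of $u$ are $\ell$-resolved.

A good vertex is the root of a sound certificate for $E$. To build it, take $u$ and its children, and below each chosen vertex at depth $d\ge1$ take its $(\ell-d)$-resolved children. Then set $Y_w=E_w\setminus T_w$.

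The neighbourhood of a uniformly random vertex converges in distribution to a multi-type Poisson branching process [13; 1, Section V]. In that process, a vertex at position $i$ has $\mathrm{Po}(c\eta_{ij}\gamma_j\tau_t(j))$ children of type $(j,t)$. A vertex at position $i$ thus fails to be $\ell$-resolved with probability $x_i^{(\ell)}$, which tends to zero because $c<c^*$. We can therefore fix $\ell$, and then $K_0$, so that the expected number of vertices that are not good is at most $\varepsilon n/2$.

Changing one edge affects goodness only within distance $\ell+1$ of its endpoints. These neighbourhoods have sizes with bounded second moments. By the Efron–Stein inequality, the number of good vertices has variance $O(n^2p)=O(n)$. Hence, with probability $1-O(1/n)$, all errors left by a sound first pass lie inside a set of at most $\varepsilon n$ vertices.

**Later passes.** Let $J$ be the subgraph of $R$ induced by its $k$ vertices of degree at least two. The following vertices are roots of sound certificates:

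- an endpoint of an isolated edge of $R$;
- a leaf of $R$ attached to a vertex of $J$-degree at most one;
- a vertex of $J$-degree two whose two $J$-neighbours have $J$-degree at most two.

In each case take the root, its neighbours, and their adjacent leaves. This gives at most $3\Delta$ vertices and leaves at most one further error at each non-root vertex.

Suppose $a$ vertices have $J$-degree at most one. Each of them has a leaf attached. By sparsity, the sum of $d-2$ over the vertices of $J$-degree $d\ge3$ is at most $k/8+2a$. Since $d+1\le4(d-2)$, those vertices and their $J$-neighbours number at most $k/2+8a$. The last two cases therefore supply at least $a+\max(0,k/2-9a)\ge k/18$ roots.

At most $\Delta k$ edges of $R$ are not isolated, so there are at least $|R|/(18\Delta)$ roots in all. Each pass thus removes at least $|R|/(36\Delta)$ errors, and $\lceil\ln^2n\rceil$ passes remove them all. With Lemma 1, the total failure probability is at most $n^{-1+o(1)}$.

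### 2.4 Running time

We use colour coding [12]. One can construct, in time $n^{1+o(1)}$, a family of $2^{O(K)}\log n$ colourings of $V(H)$ with $K$ colours, such that every set of at most $K$ vertices gets distinct colours in some colouring. For each colouring, we list the distinctly coloured trials in order of size.

A trial rooted at $w$, with root edges $Q$, can hang from a parent $v$ outside it exactly when $D_w(R_w\oplus Q)$ contains $wv$ and avoids $Q$. One BDD call finds all such $v$. Pass the trial to each of them, filed by its colour set. The trials rooted at $v$ are built by attaching passed trials one at a time, keeping the colours distinct. This costs $2^{O(K)}$ operations per trial.

Abort if any list exceeds $n^2$ trials. This gives the worst-case bound. On $\mathcal G\cap\{X'=0\}$, every list has at most $X$ trials. By Lemma 1 and Markov's inequality, the decoder aborts with probability at most $n^{-1+o(1)}$, and its expected cost is $n^{1+o(1)}$. Theorem 1 follows. ∎

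## 3. Proof of Theorem 2

Miscorrections create errors at positions that are algebraic functions of earlier errors. We show that the old and new errors together still form a tree locally, with the same law as on the computation tree.

### 3.1 An algebraic lemma

A *star type* is a finite set of slots. Of these, $k$ are *inputs*, and the rest are *outputs* $e_1,\dots,e_r$. Each $e_i$ comes with a set $Q_i$ of inputs and earlier outputs. A *placement* at $v$ maps the slots injectively to edges at $v$ so that $e_i\in D_v(Q_i)$ for every $i$.

**Lemma 2.** Fix a star type and prescribe the images of $j\le2$ slots. For a BCH component there are $O(n^{k-j})$ placements.

*Proof.* Write $t=t_v$. In a placement, $Z_i=Q_i\oplus D_v(Q_i)$ is a codeword containing $e_i$. Let $V_0$ be the set of inputs, and let $V_i=V_{i-1}\cup Z_i$. Then $n_i:=|V_i\setminus V_{i-1}|\le t$.

There are boundedly many ways for the slots and the sets $Z_i$ to sit inside $V_r$. Fix one, and regard the $m$ distinct elements of $V_r$ as unknowns. They satisfy the $m-k$ equations

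$$\sum_{z\in Z_i}z^{2a+1}=0\qquad(1\le i\le r,\ 0\le a<n_i).$$

In characteristic two, the Jacobian has entries $z^{2a}\mathbf 1_{z\in Z_i}$. Its non-input columns form a block triangular matrix whose diagonal blocks are Vandermonde matrices in distinct squares. So its kernel has dimension $k$.

Every codeword satisfies $\sum z^s=0$ for $1\le s\le2t$, and also for $s=0$ in the even case. Hence the kernel contains the vectors $(z)_{z\in V_r}$ and $(z^2)_{z\in V_r}$. In the even case it also contains the all-one vector. On two coordinates with values $x\ne y$, these vectors have a nonzero minor: $xy(x+y)$ in the plain case, and $x+y$ in the even case.

The kernel therefore projects onto the $j$ prescribed coordinates. We can add $k-j$ further coordinates so that the projection is bijective. There are $O(q^{k-j})$ choices of these coordinates and their values. Once they are fixed, the placement is a nonsingular solution of a square polynomial system with degrees at most $2t$. By Bézout's theorem, such a system has at most $(2t)^m$ isolated solutions. ∎

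### 3.2 Patterns

We work in $H$ and in its covers, which inherit the component codes and carry independent noise.

A *pattern* is a finite edge set $\Gamma$ with a subset $S(\Gamma)$ of *seeds*, such that the other edges can be *derived* in some order. This means that each lies in $D_w(Q)$ for one of its endpoints $w$ and some set $Q$ of seeds and earlier edges at $w$. The pattern *occurs* if all its seeds are channel errors. Its *weight* is the probability $p^{|S(\Gamma)|}$ of this event. Unions of patterns and connected components of patterns are again patterns.

Fix one or two distinct *roots* in $H$. Let $\tilde H$ be the disjoint union of their computation trees, with noise $\tilde E$ and projection $\pi:\tilde H\to H$. In the following definitions the roots always count as vertices of the pattern.

- A pattern in $\tilde H$ is *rooted* if every component contains a root. It is *injective* if $\pi$ is injective on its vertices.
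- A pattern in $H$ is *clean* if it is a forest with exactly one root in each component.
- A *collision* is a clean pattern plus one further edge, a seed or a derived edge, that joins two of its vertices.

Projection is a weight-preserving bijection from injective rooted patterns to clean patterns.

**Lemma 3.** Among patterns with at most $s$ edges, the rooted ones have total weight $O_s(1)$. The non-injective rooted ones have total weight $O_s(1/n)$, and so do the collisions.

*Proof.* Fix the abstract rooted forest, its seeds and its derivations. There are boundedly many choices. At a vertex $w$, treat the edges derived at $w$ as outputs and the other $k_w$ edges as inputs. A seed is an input at both ends, and a derived edge is an input at one end. Thus $\sum_wk_w=|\Gamma|+|S(\Gamma)|$.

Place the stars in breadth-first order. At each of the $|\Gamma|$ non-root vertices, the parent edge is already prescribed. By Lemma 2 there are $O(n^{\sum k_w-|\Gamma|})=O(n^{|S(\Gamma)|})$ patterns, which proves the first claim.

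Suppose two vertices have the same projection. They are not siblings, and they are not both roots, so one of them is placed strictly later. In its parent's star, its slot is then prescribed as well. Lemma 2 saves a factor $n$.

Finally, a collision lifts to a non-injective rooted pattern of the same weight. Lift its clean part, and attach the last edge at the endpoint that derives it, or at either endpoint if it is a seed. Distinct collisions have distinct lifts. ∎

**Lemma 4.** Let $\Gamma_0$ and $\Gamma_1$ be occurring patterns in $H$. Suppose $\Gamma_0$ is clean and $\Gamma_1$ is a tree sharing a vertex with it. Then $\Gamma_0\cup\Gamma_1$ is clean or contains an occurring collision that extends $\Gamma_0$.

*Proof.* Add the edges of $\Gamma_1\setminus\Gamma_0$ one at a time, first the seeds and then the others in order of derivation. Every stage is an occurring pattern. Its components without a root lie in $\Gamma_1$, so they are trees. The union of the components with a root therefore stays clean until an edge joins two of its vertices. Such an edge gives the collision. ∎

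The next lemma is the edge-splitting argument of van den Berg and Kesten [14].

**Lemma 5.** Let $\mathcal F$ be a finite family of edge sets in $\tilde H$, with $\pi$ injective on each. Then

$$\mathbb P(\exists B\in\mathcal F:\pi B\subseteq E)\le\mathbb P(\exists B\in\mathcal F:B\subseteq\tilde E).$$

*Proof.* Start with all lifts of each edge sharing one noise bit. Make them independent, for one edge of $H$ at a time. Given all other bits, the event is certain, is impossible, or says that at least one of some specified lifts is in error. Independence cannot decrease its probability. ∎

### 3.3 Comparison with the tree

Let $E^{(s)}\supseteq E$ be the union of all occurring patterns that are trees with at most $s$ edges. We call such a tree a *witness* for each of its edges. The *$r$-view* consists of the edges on walks in $E^{(s)}$ of length at most $r$ from a root, each labelled by whether it lies in $E$. We use the same definitions in covers.

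**Lemma 6.** Fix $r$ and $s$. The noise in $H$ and $\tilde H$ can be coupled so that, with probability $1-o(1)$, $\pi$ is an isomorphism between the two views. Moreover, for fixed $L$ and uniformly in $v$,

$$\mathbb E\big(|E^{(s)}_v|-L\big)^+\le O_s(1/L)+o(1)\tag{3}$$

in both $H$ and $\tilde H$.

*Proof.* Let $\mathcal O$ be the set of occurring rooted patterns in $\tilde H$ with at most $rs$ edges. Let $\mathcal O'$ be the set of lifts of occurring clean patterns in $H$ with at most $rs$ edges.

Call a possible value $\mathcal A$ of $\mathcal O$ *regular* if its union $U$ is injective and has at most $L$ edges. By Lemma 3, $\mathcal O$ is regular except with probability $O(1/L)+O_L(1/n)$.

Fix a regular $\mathcal A$, and let $S=S(U)$. Let $\mathcal N$ consist of the rooted patterns $\Gamma\notin\mathcal A$ with at most $rs$ edges for which $U\cup\Gamma$ is injective. By Lemma 5,

$$\begin{aligned}
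\mathbb P(\mathcal O=\mathcal A)&\le p^{|S|}\,\mathbb P\big(S(\Gamma)\setminus S\not\subseteq\tilde E\text{ for all }\Gamma\in\mathcal N\big)\\
&\le p^{|S|}\,\mathbb P\big(\pi(S(\Gamma)\setminus S)\not\subseteq E\text{ for all }\Gamma\in\mathcal N\big)\\
&=\mathbb P\big(\pi U\text{ occurs, and no }\pi\Gamma\text{ with }\Gamma\in\mathcal N\text{ occurs}\big).
\end{aligned}$$

The equality holds because each $\pi(S(\Gamma)\setminus S)$ is disjoint from $\pi S$.

On the last event, either $\mathcal O'=\mathcal A$, or some occurring clean pattern with at most $rs$ edges has a union with $\pi U$ that is not clean. In the second case, Lemma 4, applied to each of its components, gives an occurring collision that extends $\pi U$ and has at most $L+rs$ edges. Each such collision arises from only $O_L(1)$ values $\mathcal A$. By Lemma 3,

$$\sum_{\mathcal A\text{ regular}}\big(\mathbb P(\mathcal O=\mathcal A)-\mathbb P(\mathcal O'=\mathcal A)\big)^+=O_L(1/n).$$

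Let $n\to\infty$ and then $L\to\infty$. The total variation distance between $\mathcal O$ and $\mathcal O'$ tends to zero.

So we can couple the noise so that, with probability $1-o(1)$, we have $\mathcal O=\mathcal O'$, their union is injective, and no collision with at most $rs$ edges occurs. Take a walk of length at most $r$ from a root, with one witness for each edge. In $\tilde H$ these witnesses form a rooted pattern. In $H$ they form a clean pattern, by Lemma 4. The walk and its witnesses therefore transfer in both directions. The labels transfer too, since a channel error is its own witness.

For (3), consider first the root of $\tilde H$. Any two edges of $E^{(s)}$ at the root lie in an occurring rooted pattern with at most $2s$ edges. By Lemma 3 the degree has second moment $O_s(1)$, which gives (3) in $\tilde H$. In $H$, Lemma 5 applied to the witnesses of each edge shows that the expected degree is no larger than in $\tilde H$. The coupling shows that the expected degrees truncated at $L$ differ by $o(1)$. Subtracting gives (3) in $H$. ∎

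### 3.4 Decoders rarely leave $E^{(s)}$

Let $H'$ be a finite cover of $H$ with girth greater than $n$ and with all fibres of equal size. Such covers exist because free groups are residually finite. For large $n$, every bounded-radius quantity has the same law in $H'$ as on the computation tree.

A *growth process* in $H$ or $H'$ is a random sequence $E=A_0\subseteq\dots\subseteq A_\ell$. In step $i$, each vertex $v$ adds at most $2b$ edges, each lying in $D_v(Q)$ for some $Q\subseteq(A_{i-1})_v$. Fix such a pair $(v,Q)$ for every added edge.

The *ancestry* of an added edge consists of that edge and the ancestries of the edges in its $Q$. The ancestry of a channel error is the edge itself. An edge is *$s$-simple* if its ancestry is a tree with at most $s$ edges. Every $s$-simple edge lies in $E^{(s)}$.

**Lemma 7.** For every $\varepsilon>0$ there are $s$ and $L$ such that the following holds for large $n$. For every growth process in $H$ or $H'$, with $\nu$ the number of vertices:

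(a) the expected number of edges of $A_\ell$ that are not $s$-simple is at most $\varepsilon\nu$;

(b) $\mathbb E\sum_v(|(A_\ell)_v|-L)^+\le\varepsilon\nu$.

*Proof.* Fix $d$, and put $s_0=1$ and $s_{i+1}=ds_i+1$. Let $a_i\nu$ be the expected number of edges of $A_i$ that are not $s_i$-simple. Then $a_0=0$.

Suppose $v$ has at most $d$ edges in $A_i$, all of them $s_i$-simple. Suppose also that no collision rooted at $v$ with at most $s_{i+1}$ edges occurs; in $H'$ there are no such collisions. By Lemma 4, every edge that $v$ adds next is $s_{i+1}$-simple. The expected average degree of $A_i$ is at most $c+4b\ell$. With Lemma 3 this gives

$$a_{i+1}\le a_i+2b\big(2a_i+(c+4b\ell)/d+o(1)\big).$$

Taking $d$ large proves (a). Part (b) follows from (3) and from (a) applied with $\varepsilon/4$. ∎

**Proof of Theorem 2.** Define a *restricted decoder* that follows the given one, except that a vertex about to use an edge outside $E^{(s)}$ falls silent permanently. Let $A_i$ consist of $E$ and the edges marked by either decoder in the first $i$ rounds. This is a growth process.

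Let $W$ be the set of endpoints of $A_\ell\setminus E^{(s)}$. By induction on the rounds, the two histories agree at every vertex whose distance from $W$ in $A_\ell$ exceeds $\ell$.

By Lemma 7(b), adding all neighbours to any random vertex set $V$ gives a set of expected size at most $(L+1)\mathbb E|V|+\varepsilon\nu$. Here $L$ depends on $\varepsilon$ but not on the growth process, and hence not on $s$. Apply this $\ell$ times, and use Lemma 7(a) to make $W$ small. For large $s$ and $n$, the two histories then differ at an arbitrarily small expected fraction of vertices. This holds in both $H$ and $H'$, and so it also holds on the computation trees, averaged over the root.

It remains to treat the restricted decoder for fixed $s$. Its history at a root is determined by the $(\ell+1)$-view. Lemma 6 with one root shows that the mean of $f_v$ is within $o(1)$ of its mean on the tree. With two roots, it shows that terms at distinct vertices have covariance $o(1)$. This proves the claim for bounded $f_v$. The last assertion of the theorem follows by truncation, using Lemma 7(b) in $H$ and $H'$. ∎

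## 4. The density evolution equations

### 4.1 Conventional iterative decoding

On the tree, conventional decoding is described by a dynamic cavity recursion, as in [15]. Let $\mu^\ell_{u\to v}(\alpha\mid z,\sigma)$ be the probability that $u$ flips the bit $uv$ in the rounds given by $\alpha\in\{0,1\}^\ell$. Here the noise bit on $uv$ is $z$, and the flips of $v$ on $uv$ are forced to be $\sigma\in\{0,1\}^{\ell-1}$.

The inputs $(z_w,\sigma_w)$ on all edges $uw$ determine the flips $(\alpha_w)$ of $u$. With $\mu^0=1$,

$$\mu^\ell_{u\to v}(\alpha\mid z_v,\sigma_v)=\sum_{(z_w,\sigma_w)_{w\ne v}}\mathbf 1_{\alpha_v=\alpha}\prod_{w\ne v}p^{z_w}(1-p)^{1-z_w}\,\mu^{\ell-1}_{w\to u}(\sigma_w\mid z_w,\alpha_w).\tag{4}$$

Only the first $\ell-2$ entries of $\alpha_w$ enter the last factor. To justify (4), note by induction on the rounds that a run produces the inputs $(\sigma_w)$ exactly when each branch, driven by $\alpha_w$, answers $\sigma_w$. The branches carry independent noise.

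The same product over all neighbours gives the law of the history of $u$. By Theorem 2, recursion (4) predicts the number of errors remaining in the deterministic code up to $o(n)$.

### 4.2 Proof of Theorem 3

Let a vertex transmit an estimate only when it differs from the channel value. If $v$ has just received messages on the set $I$, it transmits on $e$ exactly when $e\in D_v(E_v\oplus(I\setminus e))$. This is a local decoder with $b=t_{\max}$. By Theorem 2 we may work on the tree, where the estimates entering a vertex are independent.

Fix $v$ and drop its subscript. Suppose the incoming estimate at $a\in P$ is wrong with probability $f(a)/n$, where $f\le C$. Let $Y$ be the set of wrong incoming estimates, and put $\lambda=\sum_af(a)/n$.

Call $Y$ *special* if some nonzero codeword has at most $t-1$ elements outside $Y$. In that case some $B\subseteq Y$ and $a\in B$ satisfy $a\in D(B\setminus a)$. Hence $Y$ is special with probability at most

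$$\sum_w t\,\frac{n^{w-1}}{(w-1)!}\,(C/n)^w=O(1/n).$$

**A position $y$ received in error.** Unless $Y$ is special, the outgoing estimate at $y$ is wrong exactly when $|Y\setminus y|\ge t$. This case contributes $(c\Psi_{\ge t}(\lambda)+o(1))/n$ to its error probability.

**A position $y$ received correctly.** The outgoing estimate is wrong exactly when $y\in D(Y\setminus y)$. Up to a factor $1+O(1/n)$, this case contributes

$$\theta(y)=\mathbb P(y\in D(Y)\setminus Y).$$

On this event, some $a\in Y$ lies in $D(Y\oplus\{a,y\})$. So sets with $|Y|=w$ contribute at most $tC^w/((w-1)!\,n)$. Thus $\theta(y)=O(1/n)$, and by dominated convergence we may treat each $w$ separately.

Special sets contribute $O(1/n)$ to $\sum_y\theta(y)$. For other sets, the event says that $Y$, $y$ and $t-1$ further positions form a codeword. This requires $w\ge t+1$, and in the even case it requires that $w+t$ be even.

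For such $w$, let $N(y)$ be the sum of $f(a_1)\cdots f(a_w)$ over all $(a,r)\in P^w\times P^{t-1}$ with

$$h(y)+\sum_ih(a_i)+\sum_jh(r_j)=0.$$

Only $o(n^w)$ solutions $(y,a,r)$ have a repeated entry. Indeed, cancelling $j\ge1$ equal pairs leaves a codeword. This gives $O(n^{w-j})$ solutions if the codeword is nonzero, and $O(n^{(w+t)/2})$ if it is zero. So the contribution of size $w$ to $\theta(y)$ is

$$\frac{e^{-\lambda}N(y)}{w!\,(t-1)!\,n^w},$$

up to errors whose absolute values sum over $y$ to $o(1)$.

For a character $\chi$ of $\mathbb F_q^t$, write $\hat g(\chi)=\sum_{z\in P}g(z)\chi(h(z))$. For any $g$ with $|g|\le1$,

$$\sum_yg(y)N(y)=q^{-t}\sum_\chi\hat g(\chi)\,\hat f(\chi)^w\,\hat{\mathbf 1}(\chi)^{t-1}.\tag{5}$$

We use two estimates.

- Every bounded real function $\phi$ satisfies $q^{-t}\sum_\chi|\hat\phi|^{2t}=O(n^t)$. This is because the minimum distance forces a zero-sum $2t$-tuple to cancel in pairs.
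- For $\chi\ne1$, Weil's bound [16] gives $|\sum_{z\ne0}\psi(z)\chi(h(z))|\le2t\sqrt q$ for every multiplicative character $\psi$. Expanding the indicator of a run of consecutive powers in such characters gives $\hat{\mathbf 1}(\chi)=O(\sqrt q\log q)$.

Each nontrivial term of (5) has $w+t\ge2t+1$ factors. Bound one factor $\hat{\mathbf 1}$ by the second estimate. Bound $2t$ further factors by Hölder's inequality and the first estimate, and bound the rest by $O(n)$ each. The nontrivial terms total $o(n^w)$. Since $g$ is arbitrary,

$$\sum_y\big|N(y)-q^{-t}(\lambda n)^w|P|^{t-1}\big|=o(n^w).$$

Summing over $w$ gives

$$\sum_y\Big|\theta(y)-\frac{|P|^{t-1}}{q^t\,(t-1)!}\,\Phi_t(\lambda)\Big|=o(1).$$

The outgoing error probabilities are therefore uniformly $O(1/n)$. Up to total error $o(1)$, each equals $1/n$ times the bracket in (2), evaluated at $\lambda$. By induction on $\ell$, all but $o(n)$ vertices at position $i$ have $\lambda=\lambda_i^{(\ell)}+o(1)$ after round $\ell$. Theorem 3 follows. ∎

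## 5. Proof of Theorem 4

**Below the threshold.** Run one pass of the decoder of Section 2 with the constant size bound $K_0$. Send trials to their possible parents as messages. In a last round, let each root of a certificate announce its flips. Let a vertex stop once it has more than $b/t_{\max}$ trials. This is a local decoder that uses only syndromes.

By Lemma 1, all certificates are sound with probability $1-o(1)$, and the expected number of stopped vertices on $\mathcal G$ is at most $t_{\max}C^{K_0}n/b$. The certificates built for good vertices in Section 2.3 have depth at most $\ell$ and use only vertices of $E$-degree less than $K_0$. So each stopped vertex lies in at most $K_0^{\ell+1}$ of them.

Choose $\ell$, then $K_0$, then $b$ large. The remaining errors then lie in a vertex set of arbitrarily small expected density. Degrees in $E$ have bounded second moments, so Cauchy–Schwarz bounds the expected number of these errors by $\varepsilon n/2$. The exceptional events contribute $o(n)$, since only $O(n)$ edges are marked.

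**Above the threshold.** Fix a local decoder. Call $v$ *lucky* if, in some round, it marks an edge $e$ from its set $U$ of still unmarked channel errors, although $|U|>t_v$. We claim that the expected number of lucky vertices is $o(n)$.

Apply Lemma 7 to the growth process of erroneous or marked edges. Given $\varepsilon>0$, there are $d$ and $s$ such that all but an expected $\varepsilon n$ vertices $v$ have three properties: $v$ has at most $d$ such edges, they are all $s$-simple, and no collision rooted at $v$ with at most $ds$ edges occurs.

Suppose such a vertex is lucky. By Lemma 4, the ancestries of its edges just before the lucky round form an occurring clean pattern with at most $ds$ edges. In the star at $v$, the set $U$ consists of inputs. Every word that $v$ has used to mark an edge contains all of $U$. So the outputs at $v$, and the edge $e$, depend on $U$ only through its syndrome.

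Count the placements of this star, with $k$ inputs and $t=t_v$.

- The inputs outside $U$ have $O(n^{k-|U|})$ values.
- The syndrome of $U$ has at most $2q^t=O(n^t)$ values.
- The outputs and $e$ then have $O(1)$ values.
- The set $U\setminus e$ now has a known syndrome and at least $t$ elements. Any $t$ of its elements are determined by the others, so it has $O(n^{|U|-1-t})$ values.

There are thus $O(n^{k-1})$ placements, a factor $n$ fewer than the proof of Lemma 3 allows at the root. These patterns therefore have total weight $O(1/n)$. Since $\varepsilon$ was arbitrary, the claim follows.

An error survives $i$ rounds of the genie decoder only if each endpoint $v$ has more than $t_v$ errors that survive $i-1$ rounds. By induction, an error that survives $\ell$ genie rounds is never marked by the local decoder, unless it is within distance $\ell$ in $E$ of a lucky vertex. By the claim and Lemma 7(b), the expected number of these exceptions is $o(n)$.

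For $c>c^*$, the numbers $z^{(\ell)}$ decrease to a limit $z^{(\infty)}>0$. After $\ell$ genie rounds, with probability tending to one, at least $(z^{(\infty)}-o(1))n$ vertices still have three or more errors. Unmarked bits cannot be changed, so the theorem holds with $\alpha=z^{(\infty)}$. ∎
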